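\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\reg}[1]{{#1}^{\op{reg}}}
\newcommand{\codim}{\op{codim}}
\newcommand{\ord}{\op{ord}}
\newcommand{\Rot}{\op{Rot}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hLL}{\widehat{LL}}

\title{Primitive and block factorizations of Coxeter elements\\ in reflection cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

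\begin{document}
\maketitle

\begin{abstract}
Douvropoulos gave a product formula for the number of primitive factorizations $c=w\,t_1\cdots t_k$ of a Coxeter element in a well-generated complex reflection group. We extend it from groups to reflection cosets $W\sigma$, and we give a uniform formula for the case where every factor has a prescribed type. Our Coxeter elements of cosets include Springer's twisted Coxeter elements, roots of ordinary Coxeter elements, and examples where $W$ is not well generated.

As applications, we prove cyclic sieving for the primitive factorizations of every type, and we count the factorizations of an ordinary Coxeter element that have given types and a given rotational symmetry.
\end{abstract}

\section{Introduction}

Hurwitz found that a long cycle in $S_n$ has $n^{n-2}$ shortest factorizations into transpositions. His count has been extended in two ways. Goulden and Jackson \cite{GJ} allowed the factors to have arbitrary cycle types. Work of Looijenga, Deligne, Arnold, Chapoton and Bessis replaced the long cycle by a Coxeter element of a reflection group of rank $n$, where the answer is $h^nn!/|W|$; see \cite[\S1]{Dou} for the history. The next theorem contains the second extension and a part of the first. For a subspace $X$ we write $[X]$ for its $W$-orbit, and $N_W(X)$ and $W_X$ for its setwise and pointwise stabilizers.

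\begin{thm}[Douvropoulos \cite{Dou}]\label{thm:dou}
Let $W\le\op{GL}(V)$ be an irreducible well-generated complex reflection group, with Coxeter element $c$ and Coxeter number $h$, and let $Z$ be a flat of dimension $k$. There are $h^kk!/[N_W(Z):W_Z]$ factorizations $c=w\,t_1\cdots t_k$ with $V^w\in[Z]$ and all $t_i$ reflections.
\end{thm}

Ripoll \cite{Rip} had treated flats of codimension two. For real groups, Krattenthaler and M\"uller \cite{KM} determined, type by type, the numbers of factorizations with arbitrary factors. Two problems are left open in \cite{Dou}: a uniform formula for arbitrary factors (\S7.2), and the $q$-version of Thm.~\ref{thm:dou} when $N_W(Z)/W_Z$ is not a reflection group (\S5.5).

A $q$-version should count the factorizations that are invariant under a rotation. These turn out to be factorizations of a \emph{root} of $c$, and the root lies in a coset of a reflection group. We therefore work with cosets from the start.

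\subsubsection*{Coxeter elements of reflection cosets}

Let $W\le \op{GL}(V)$ be any finite complex reflection group with $V^W=0$, with set of reflections $\cR$ and of reflecting hyperplanes $\cA$. Let $\sigma\in\op{GL}(V)$ have finite order and normalize $W$. In Defn.~\ref{def:cox} we attach a rational number $r$ to the coset $W\sigma$, which equals $\dim V$ for $\sigma=1$, and we put $h=(|\cR|+|\cA|)/r$. A \emph{Coxeter element} is an element $\gamma\in W\sigma$ having a regular eigenvector with eigenvalue $e^{2\pi i/h}$. Example~\ref{ex:cosets} gives three families of them.

The role of the intersection lattice is played by $\cL=\{V^g: g\in W\sigma\}$. When $\sigma$ is a scalar, the members of $\cL$ are eigenspaces of elements of $W$. A \emph{block factorization} with $s$ blocks is an expression
\[
\gamma=g\,w_1\cdots w_s,\qquad g\in W\sigma,\quad w_i\in W\setminus\{1\},\quad \sum_{i=1}^s\codim V^{w_i}=\dim V^g .
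\]
Its \emph{passport} is $([V^g];[V^{w_1}],\dots,[V^{w_s}])$. We will see that the $V^{w_i}$ are flats. The factorization is \emph{primitive of type} $[V^g]$ if all $w_i$ are reflections.

\subsubsection*{Main Theorems}

Let $\gamma$ be a Coxeter element of $W\sigma$, and let $X\in\cL$ have dimension $k$.

\begin{main}[Section~\ref{sec:prim}]\label{A}
The number of primitive factorizations of $\gamma$ of type $[X]$ is
\[
\frac{h^k\,k!}{[N_W(X):W_X]}.
\]
\end{main}

For $X'\in\cL$, the elements of $W\sigma$ that fix $X'$ pointwise form a coset of $W_{X'}$, which splits into components (Section~\ref{sec:fixed}). Let $L_{X'}$ be the operator on $V$ that vanishes on $V^{W_{X'}}$ and multiplies the space of each component by the Coxeter number of that component. For a flat $Z$ put
\[
\eta_Z(X')=\sum_{Z'\in[Z],\ Z'\supseteq X'}\frac{|W_Z|}{\det(L_{X'}\,|\,V/Z')}.
\]

\begin{main}[Section~\ref{sec:pass}]\label{B}
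Let $Z_1,\dots,Z_s$ be proper flats whose codimensions add up to $k$. The number of block factorizations of $\gamma$ with passport $([X];[Z_1],\dots,[Z_s])$ is
\[
\frac{1}{[N_W(X):W_X]}\sum_{X'\in\cL,\ X'\subseteq X}(-h)^{\dim X'}\det(L_{X'}\,|\,X/X')\prod_{i=1}^s\eta_{Z_i}(X').
\]
\end{main}

The \emph{rotation} of a block factorization with $s\ge1$ blocks is
\[
\Rot(g,w_1,\dots,w_s)=(w_1^{-1}gw_1,\ w_2,\dots,w_s,\ \gamma^{-1}w_1\gamma).
\]

\begin{main}[Section~\ref{sec:rot}]\label{C}
Let $k\geq1$. Then $h$ is an integer, and
\[
\op{Fact}(X;q)=\prod_{i=1}^k(1-q^{ih})\cdot\op{Hilb}\big(\CC[X]^{N_W(X)},q\big)
\]
is a polynomial with nonnegative integer coefficients. For every integer $j$, the number of primitive factorizations of type $[X]$ fixed by $\Rot^j$ is $\op{Fact}(X;e^{2\pi i j/kh})$.
\end{main}

This is a cyclic sieving phenomenon in the sense of \cite{RSW}. For an ordinary Coxeter element we go beyond the primitive case: Thm.~\ref{thm:sym} and Thm.~\ref{B} together count the fixed points of every power of $\Rot$ with every passport.

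\begin{example}
Take $W=S_5$, $\sigma=-1$, $c=(12345)$ and $\gamma=-c^3$, so that $\gamma^2=c$ and $h=10$. The plane $X=\{(a,b,0,-b,-a)\}$ is the fixed space of $-(15)(24)$, and $[N_W(X):W_X]=8$. Let $Z$ be the fixed space of a $3$-cycle, so that $|[Z]|=10$ and $|W_Z|=6$. In Thm.~\ref{B} with $s=1$, the origin contributes $10^2\cdot 10\cdot 6/10^2=60$. The lines $a=0$ and $b=0$ have stabilizer $S_3$, with Coxeter number $6$ for the coset, and each contributes $-10\cdot 6\cdot 6/6^2=-10$. The other terms vanish. The total is $40/8=5$, and indeed the $5$-cycle $c^3$ is the product of a double transposition and a $3$-cycle in $5$ ways. A larger computation, in $E_8$, is given in Example~\ref{ex:E8}.
\end{example}

For $\sigma=1$ and $W$ well generated, Thm.~\ref{A} is Thm.~\ref{thm:dou}, Thm.~\ref{B} is a uniform expression for the numbers of \cite{GJ,KM}, and Thm.~\ref{C} supplies the missing $q$-version. The case $\sigma=1$, $X=V$ of Thm.~\ref{C} is due to Douvropoulos \cite{DouCSP}, who states in \cite[\S5.5]{Dou} that it extends to the flats for which $N_W(Z)/W_Z$ is a reflection group.

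\subsubsection*{Method}

Our framework is Bessis' theory of the Lyashko--Looijenga ($LL$) map \cite{Bes}, and the passage from $LL$ to a homogeneous map on $X$ is the idea of \cite{Dou}. For cosets, Bessis' lines in the orbit space must be replaced by curves with fractional exponents. His proof of the trivialization theorem also needs the number of reflection factorizations as an input, and we do not have that number in advance. We construct the inverse of the labeling map instead, by Riemann's existence theorem, in the spirit of the classical case of polynomials \cite{LZ}.

Thm.~\ref{B} is proved by localizing at the zeros of a vector field, as in the residue formulas of Euler--Jacobi and Bott \cite{Bott}. The vector fields are the analogues of the powers of the Euler field of a Frobenius manifold \cite{Her}. The proofs of Thms.~\ref{A}--\ref{C} do not use the classification.

We treat only Coxeter elements, and only factorizations of minimal length. Not every coset has a Coxeter element; the trivial coset of $G_{31}$ has none. For non-primitive passports we obtain the numbers of fixed points, but not a natural $q$-polynomial that interpolates them.

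\subsubsection*{Summary}

Section~\ref{sec:cosets} defines Coxeter elements of cosets and proves the local lemma on which the rest depends. Sections~\ref{sec:geom} and~\ref{sec:triv} construct the labeling map and prove the trivialization theorem. Sections~\ref{sec:prim}, \ref{sec:pass} and~\ref{sec:rot} contain the proofs of the three main theorems.

\section{Reflection cosets and their Coxeter elements}\label{sec:cosets}

Throughout, $n=\dim V$ and $\ee(x)=e^{2\pi i x}$. The group $W$ may be reducible, but $V^W=0$. For the standard facts recalled here, see \cite[Ch.~6]{OT} and \cite[\S1]{Bes}.

Let $f_1,\dots,f_n$ be basic invariants, of degrees $d_i\ge2$, and let $\rho=(f_1,\dots,f_n):V\to\CC^n$ be the quotient map. Let $\xi_1,\dots,\xi_n$ be basic derivations, that is, a homogeneous $\CC[V]^W$-basis of the equivariant polynomial maps $V\to V$. The degree of $\xi_j$ is $d_j^*+1$. For $H\in\cA$ let $\alpha_H$ be a linear form with kernel $H$, and let $e_H=|W_H|$. Then $\alpha_H$ divides $\alpha_H\circ\xi_j$. The \emph{discriminant matrix} has the invariant entries $M_{ij}=df_i(\xi_j)$, and up to nonzero scalars
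\begin{equation}\label{eq:dets}
\det(df_i)=\prod_H\alpha_H^{e_H-1},\qquad \det(\xi_j)=\prod_H\alpha_H,\qquad \det M=\Delta:=\prod_H\alpha_H^{e_H}.
\end{equation}
In particular $\sum(d_i-1)=|\cR|$, $\sum(d_j^*+1)=|\cA|$ and $\deg\Delta=|\cR|+|\cA|$. We also regard $M_{ij}$ and $\Delta$ as polynomials on $\CC^n$. By Steinberg's theorem, the stabilizer $W_x$ of a point is generated by the reflections it contains.

The $f_i$ and $\xi_j$ can be chosen so that for all $g\in W\sigma$,
\[
f_i(gv)=\ee(\theta_i)f_i(v),\qquad g\,\xi_j(v)=\ee(\theta_j^*)\,\xi_j(gv),\qquad 0<\theta_i\le 1,\quad 0\le\theta_j^*<1 .
\]
Up to inversion, these roots of unity are the factors and cofactors of the coset \cite{BLM}; their multisets do not depend on the choices. Note the two different normalizations. It follows that $M_{ij}(gv)=\ee(\theta_i-\theta_j^*)M_{ij}(v)$.

\begin{defn}\label{def:cox}
The \emph{rank} of $W\sigma$ is $r=\sum_i\theta_i-\sum_j\theta_j^*$. If $r>0$, the \emph{Coxeter number} is $h=(|\cR|+|\cA|)/r$, and a \emph{Coxeter element} is an element of $W\sigma$ that has an $\ee(1/h)$-eigenvector lying on no reflecting hyperplane.
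\end{defn}

For $\sigma=1$ we have $r=n$, and $h$ is the Coxeter number of Gordon and Griffeth \cite{GG}. A twisted analogue of Coxeter elements for well-generated groups is also studied in \cite{BLM}. The first assertion of the next lemma is part of Springer's theory \cite{Spr}.

\begin{lem}\label{lem:eig}
Let $\gamma\in W\sigma$ have a regular eigenvector $v$ with eigenvalue $\ee(\nu)$. Each of the lists
\[
\big(\theta_i-\nu(d_i-1)\big)_i\qquad\text{and}\qquad\big(\theta_j^*+\nu(d_j^*+1)\big)_j
\]
is mapped by $\ee$ to the list of eigenvalues of $\gamma$. If $\nu>0$ and both lists lie in $(0,1]$, then $\gamma$ is a Coxeter element and $h=1/\nu$.
\end{lem}
\begin{proof}
By \eqref{eq:dets}, the $df_i(v)$ form a basis of $V^*$ and the $\xi_j(v)$ a basis of $V$. They are eigenvectors, for composition with $\gamma$ and for $\gamma$ respectively, with the stated eigenvalues. If both lists lie in $(0,1]$, they agree up to order. Equating their sums gives $r=\nu(|\cR|+|\cA|)$.
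\end{proof}

\begin{example}\label{ex:cosets}
(a) \emph{Coxeter elements and their roots.} Suppose that $d_i\le h_0$ and $d_j^*+1\le h_0$ for all $i,j$. This holds with $h_0=d_n$ if $W$ is irreducible and well generated \cite[Thm.~2.4]{Bes}. Let $\gamma$ normalize $W$, satisfy $\gamma^\ell\in W$, and have a regular eigenvector with eigenvalue $\ee(1/\ell h_0)$. All $\theta_i,\theta_j^*$ lie in $\frac1\ell\mathbb Z$, so Lemma~\ref{lem:eig} shows that $\gamma$ is a Coxeter element of $W\gamma$, with $h=\ell h_0$. The case $\ell=1$ is the classical one.

(b) \emph{Twisted Coxeter elements.} Let $\sigma$ be a diagram automorphism of an irreducible root system $\Phi$. It fixes a regular vector, so Lemma~\ref{lem:eig} with $\nu=0$ gives $r=\dim V^\sigma$. Springer's twisted Coxeter elements are regular for a root of unity of order $|\Phi|/r$ \cite[\S7]{Spr}, so they are Coxeter elements in our sense. For ${}^2E_6$ and $X=V^\sigma$, Thm.~\ref{A} gives $18^4\cdot4!/1152=3^7$.

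(c) \emph{Badly generated groups.} Let $W=G(d,p,n)$ with $1<p<d$ and $n\ge2$, and let $\gamma$ be a Coxeter element of $G(d,1,n)$. Then $(\theta_i)=(1,\dots,1,1/p)$ and all $\theta^*_j$ vanish. Since $|\cR|+|\cA|=dn(n-1+1/p)$, we get $h=dn$, and $\gamma$ is a Coxeter element of $W\gamma$.
\end{example}

\subsection{Fixed spaces and their components}\label{sec:fixed}

For a subspace $X$, let $\reg X$ be the set of its points that lie only on those reflecting hyperplanes that contain $X$. Let $Z_x=V^{W_x}$ be the smallest flat containing a point $x$.

Suppose that $x$ is fixed by $g\in W\sigma$. The elements of $W\sigma$ fixing $x$ form the coset $W_xg$, so the space $X_x:=Z_x\cap V^g$ does not depend on $g$. If $x\in X\in\cL$, then $X_x=X\cap Z_x$. Thus $X_x=X$ exactly when $x\in\reg X$, and each $W$-orbit that meets $\reg X$ meets it in $[N_W(X):W_X]$ points.

The element $g$ permutes the nontrivial irreducible summands of $V$ under $W_x$. Adding up the summands in each orbit gives decompositions
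\[
V=Z_x\oplus\bigoplus_\iota V_\iota,\qquad W_x=\prod_\iota W_\iota .
\]
We write $g_\iota=g|_{V_\iota}$ and call the cosets $W_\iota g_\iota$ the \emph{components} at $x$. They depend only on $X_x$. Let $r_\iota$ be their ranks. If all $r_\iota$ are positive, let $h_\iota$ be their Coxeter numbers, and let $L_{X_x}$ act by $0$ on $Z_x$ and by $h_\iota$ on $V_\iota$. Every flat containing $x$, and every member of $\cL$ containing $x$, is the direct sum of its intersections with $Z_x$ and the $V_\iota$, so it is stable under $L_{X_x}$. For $\sigma=1$, this operator is the Laplacian $\sum_{t\in\cR\cap W_x}(1-t)$ of Chapuy and Douvropoulos \cite{CD}.

\begin{lem}\label{lem:rank}
We have $r=\dim X_x+\sum_\iota r_\iota$.
\end{lem}
\begin{proof}
We compare the factors and cofactors of $W\sigma$ with those of $W_xg$; see also \cite{BLM}. As basic invariants $f'_l$ and basic derivations $\xi'_l$ of $W_x$ on $V$, take those of the $W_\iota$, together with $g$-eigenbases of the linear forms on $Z_x$ and of the constant vector fields along $Z_x$. A $g$-eigenline in $Z_x$ contributes $1$ to the rank of $W_xg$ if it is fixed, and $0$ otherwise. So that rank is $\dim X_x+\sum r_\iota$.

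By \eqref{eq:dets}, the matrix $(\partial f_i/\partial f'_l)$ is invertible at $x$. Its $(i,l)$ entry is multiplied by $\ee(\theta_i-\theta'_l)$ under $v\mapsto gv$, so it vanishes at $x$ unless $\theta_i=\theta'_l$. Hence the $\theta_i$ and the $\theta'_l$ agree as multisets. The same argument, applied to the matrix that expresses the $\xi_j$ in the $\xi'_l$, shows that the cofactors agree.
\end{proof}

\subsection{Arcs and transversality}

An \emph{arc with monodromy} $g\in W\sigma$ is a convergent Puiseux series $v(z)$, with coefficients in $V$ and nonnegative exponents, such that $\Delta(v(z))\not\equiv0$ and such that continuation once counterclockwise around $0$ turns $v$ into $gv$. The following lemma replaces the transversality of Bessis' slices \cite[\S4.1]{Dou}.

\begin{lem}\label{lem:local}
Let $v$ be an arc with monodromy $g$, and let $x=v(0)$. Then
\[
\ord\Delta(v)\ \ge\ r-\dim X_x .
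\]
If equality holds, then each $g_\iota$ is a Coxeter element of its component, and $\ord\alpha_H(v)=1/h_\iota$ for every reflecting hyperplane $H$ of $W_\iota$.
\end{lem}
\begin{proof}
Near $x$, the function $\Delta$ is a unit times the product of the discriminants $\Delta_\iota$ of the $W_\iota$. By Lemma~\ref{lem:rank}, we may treat one component at a time, and we drop the index $\iota$. So $v(0)=0$, the element $g$ permutes the irreducible summands transitively, and the claimed bound is $\ord\Delta(v)\ge r$.

The function $z^{\theta_j^*-\theta_i}M_{ij}(v(z))$ is single-valued. It is $o(|z|^{-1})$, because $M_{ij}(0)=0$ and $\theta_j^*-\theta_i\ge-1$. So it is holomorphic at $0$. The matrix $M'(z)$ of these functions has determinant $z^{-r}\Delta(v)$, up to a scalar. This proves the bound.

Suppose that equality holds, so that $M'(0)$ is invertible. For $z\neq0$ write
\[
z\,\frac{dv}{dz}=\sum_jc_j(z)\,z^{\theta_j^*}\xi_j(v).
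\]
Applying $df_i$ gives $\sum_jM'_{ij}c_j=z^{1-\theta_i}\frac{d}{dz}f_i(v)$. The right side is holomorphic at $0$, since $z^{-\theta_i}f_i(v)$ is single-valued and $o(|z|^{-1})$. Hence the $c_j$ are holomorphic at $0$, and
\[
\ord\alpha_H(v)=\lim_{z\to0}z\frac{d}{dz}\log\alpha_H(v)=\sum_{j:\ \theta_j^*=0}c_j(0)\,\frac{\alpha_H\circ\xi_j}{\alpha_H}(0).
\]
Only the linear $\xi_j$ contribute. They commute with $W$, so they act by scalars on the irreducible summands, which are pairwise non-isomorphic. Thus $\ord\alpha_H(v)$ depends only on the summand to which $H$ belongs. By the monodromy condition it is also the same for $H$ and $gH$. So all these orders have a common value $\mu>0$, and $\mu(|\cR|+|\cA|)=r$. The leading term of $v$ is then $z^\mu v_0$, where $v_0$ is regular and $gv_0=\ee(\mu)v_0$.
\end{proof}

\section{Geometric factorizations of a Coxeter element}\label{sec:geom}

From now on, $\gamma$ is a Coxeter element of $W\sigma$, and $\nu=1/h$. We fix a regular vector $v_\infty$ with $\gamma v_\infty=\ee(\nu)v_\infty$, and scale $\Delta$ so that $\Delta(v_\infty)=1$. Notice that $f_i(v_\infty)=0$ unless $\nu d_i\equiv\theta_i \pmod 1$. The \emph{base space} is
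\[
Y=\{y\in\CC^n:\ y_i=0\text{ unless }\theta_i=1\},\qquad m=\dim Y .
\]
It contains $\rho(X)$ for all $X\in\cL$. Fractional powers of $z$ are taken positive on the positive real axis and continued from there.

\subsection{Curves in the orbit space}

We call $F=(F_1,\dots,F_n)$ an \emph{admissible curve} if
\[
F_i(z)=f_i(v_\infty)z^{\nu d_i}+\sum_\lambda y_{i,\lambda}z^\lambda,\qquad\text{summed over }\lambda\equiv\theta_i\!\!\pmod 1,\quad 0\le\lambda<\nu d_i .
\]
Since $\rho$ is a local isomorphism at $v_\infty$, there is for large $z$ a unique branch $v(z)$ with $\rho(v)=F$ and $z^{-\nu}v\to v_\infty$. By uniqueness, its monodromy along a large counterclockwise circle is $\gamma$.

Let $\{\theta_i\}\in[0,1)$ be the fractional part of $\theta_i$, and set
\begin{equation}\label{eq:P}
\widetilde M_{ij}=z^{\theta_j^*-\{\theta_i\}}M_{ij}(F(z)),\qquad P(z)=z^{m-r}\Delta(F(z)).
\end{equation}
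The exponents of $z$ in $\widetilde M_{ij}$ are integers greater than $-1$. So the $\widetilde M_{ij}$ are polynomials in $z$ and the $y_{i,\lambda}$, and so is $P$, which is a nonzero scalar multiple of $\det\widetilde M$. As $\Delta(F(z))\sim z^{\nu\deg\Delta}=z^r$ at infinity, $P$ is monic of degree $m$ in $z$.

\begin{prop}\label{prop:curves}
The admissible curves are exactly
\[
F_y(z)=y+\rho(z^\nu v_\infty),\qquad y\in Y .
\]
We have $\nu d_i\le\theta_i$, with equality if $f_i(v_\infty)\ne0$, and $V^\gamma=0$. The map sending $y$ to the polynomial $P_y$ of $F_y$ is a finite morphism $Y\to\CC^m$.
\end{prop}
\begin{proof}
Give $z$ weight $1$ and $y_{i,\lambda}$ weight $\nu d_i-\lambda>0$. Then $P$ is homogeneous of weight $m$, so $F\mapsto P$ is quasi-homogeneous.

Suppose that $P=z^m$. Then $v$ continues over $\CC^*$ with monodromy of finite order. It is bounded near $0$ and has polynomial growth, so it is a polynomial in a root of $z$. Each $\alpha_H(v)$ has no zero over $\CC^*$, so it equals its leading term $\alpha_H(v_\infty)z^\nu$. Hence $v=z^\nu v_\infty$, and all $y_{i,\lambda}$ vanish.

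It follows that $F\mapsto P$ is finite, and that the number of coefficients $y_{i,\lambda}$ is at most $m$. There are already $m$ of them with $\lambda=0$, so there are no others. In particular $\lambda=\theta_i$ does not occur, which means that $\nu d_i\le\theta_i$. Since $d_i\ge2$, we get $0<\theta_i-\nu(d_i-1)<1$, and Lemma~\ref{lem:eig} gives $V^\gamma=0$.
\end{proof}

We write $v_y$ for the distinguished branch over $F_y$. Because $z^{-\nu d_i}F_i=f_i(v_\infty)+y_iz^{-\nu d_i}$ and $d_i\ge2$,
\begin{equation}\label{eq:asym}
v_y(z)=z^\nu v_\infty+O(|z|^{-\nu})\qquad(z\to\infty).
\end{equation}

\subsection{The labeling map}

Let $a_1,\dots,a_s\in\CC^*$ be distinct. Fix a large positive base point, and non-crossing paths from it to $0,a_1,\dots,a_s$. We choose them so that the associated counterclockwise loops satisfy $\beta_0\beta_1\cdots\beta_s=\beta_\infty$, the large counterclockwise circle. Loops are composed from left to right.

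Suppose that the nonzero roots of $P_y$ are among the $a_i$. Then $v_y$ continues along every path in $\CC^*\setminus\{a_1,\dots,a_s\}$ and stays regular. Continuation along a loop with winding number $j$ about $0$ multiplies $v_y$ by a unique element of $W\sigma^j$, and this defines a homomorphism from the fundamental group. The images of $\beta_0,\dots,\beta_s$ form the \emph{label}
\[
\op{rlbl}(y)=(g,w_1,\dots,w_s),\qquad g\,w_1\cdots w_s=\gamma .
\]
Near $0$ and near each $a_i$, the branch reached along the chosen path is an arc, for the coset $W\sigma$ and for the trivial coset respectively. We denote the centers of these arcs by $v_y(0)$ and $v_y(a_i)$. Note that $\rho(v_y(0))=y$.

\begin{prop}\label{prop:label}
Let $a_1,\dots,a_s$ be all the nonzero roots of $P_y$, with multiplicities $n_1,\dots,n_s$. Then
\[
V^g=X_{v_y(0)},\qquad V^{w_i}=Z_{v_y(a_i)},\qquad \codim V^{w_i}=n_i,\qquad \dim V^g=\sum n_i .
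\]
Equality holds in Lemma~\ref{lem:local} for all $s+1$ arcs, and the label is a block factorization.
\end{prop}
\begin{proof}
By \eqref{eq:P}, the order of $\Delta(v_y)$ is $r-\sum n_i$ at $0$, and $n_i$ at $a_i$. Also $V^g\cap\bigcap V^{w_i}\subseteq V^\gamma=0$. Using Lemma~\ref{lem:local} in the first and last steps,
\[
\sum n_i\le\dim X_{v_y(0)}\le\dim V^g\le\sum\codim V^{w_i}\le\sum\codim Z_{v_y(a_i)}\le\sum n_i .
\]
So equality holds throughout, term by term.
\end{proof}

Apply this to $y=\rho(x)$, where $x\in X\in\cL$. The point $v_y(0)$ is $W$-conjugate to $x$. Hence $X_x\in\cL$, all components at $x$ have Coxeter elements, and $L_{X_x}$ is defined. In particular, the members of $\cL$ inside $X$ are the intersections of $X$ with flats, and their regular parts partition $X$. We also see that
\begin{equation}\label{eq:roots}
P_{\rho(x)}\text{ has exactly }\dim X_x\text{ nonzero roots, counted with multiplicity.}
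\end{equation}

\section{The LL map and the trivialization theorem}\label{sec:triv}

We identify the monic polynomials of degree $m$ with $\CC^m$, and define the \emph{Lyashko--Looijenga map} of the coset by $LL(y)=P_y$. For the trivial coset of a well-generated group it is Bessis' map, except that we keep the last coordinate of $y$ and do not center the roots. In that case, the next result is his trivialization theorem \cite[Thm.~7.20]{Bes}.

\begin{thm}[Trivialization Theorem]\label{thm:triv}
Fix $a_1,\dots,a_s$ and paths as above. The labeling map is a bijection from the set of $y\in Y$ whose polynomial $P_y$ has exactly the nonzero roots $a_1,\dots,a_s$, onto the set of block factorizations of $\gamma$ with $s$ blocks.
\end{thm}
\begin{proof}
Let $(g,w_1,\dots,w_s)$ be a block factorization, and let $G$ be the finite group generated by its factors. Riemann's existence theorem gives a connected Galois cover $C\to\mathbb P^1$, with group $G$, that has this monodromy. A branch at the base point that has this monodromy, is bounded near $0$ and the $a_i$, and has polynomial growth, is the same thing as a $G$-equivariant meromorphic map $C\to V$ with poles only over $\infty$.

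\emph{Injectivity.} If $y$ and $y'$ both have this label, then $v_y-v_{y'}$ is such a map. By \eqref{eq:asym} and equivariance, it vanishes at all points over $\infty$. So it is holomorphic on the compact curve $C$, and therefore zero. Thus $y=y'$.

\emph{Surjectivity.} We first show that $(H^1(C,\CC)\otimes V)^G=0$, by the count underlying Scott's inequality \cite{Sco}. Triangulate $\mathbb P^1$ with $0,\infty$ and the $a_i$ among the vertices, and lift the triangulation to $C$. An orbit of cells with stabilizer $G'$ contributes $\dim V^{G'}$ to the invariant cochains with values in $V$. So the Euler characteristic of $(H^*(C,\CC)\otimes V)^G$ is
\[
2n-\codim V^\gamma-\codim V^g-\sum\codim V^{w_i}=2n-n-n=0 .
\]
The terms of degree $0$ and $2$ are isomorphic to $V^G\subseteq V^\gamma=0$. So the term of degree $1$ vanishes, and hence so does its quotient $(H^1(C,\mathcal O_C)\otimes V)^G$.

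The point of $C$ over $\infty$ that is reached along the real axis has stabilizer $\langle\gamma\rangle$, and $z^\nu v_\infty$ is a $\gamma$-equivariant meromorphic germ there. Its translates form a $G$-equivariant system of principal parts. The obstruction to realizing them lies in $(H^1(C,\mathcal O_C)\otimes V)^G=0$. After averaging over $G$, we obtain an equivariant $v:C\to V$, holomorphic away from the points over $\infty$, with $v=z^\nu v_\infty+O(1)$.

Each $z^{-\{\theta_i\}}f_i(v)$ is single-valued, is $o(|z|^{-1})$ at $0$, is bounded near the $a_i$, and has polynomial growth. So it is a polynomial in $z$. Since $f_i(v)=f_i(v_\infty)z^{\nu d_i}+o(|z|^{\nu d_i})$, the curve $\rho(v)$ is admissible. By Prop.~\ref{prop:curves}, $v=v_y$ for some $y\in Y$. By Prop.~\ref{prop:label}, the nonzero roots of $P_y$ are the points of $\CC^*$ where $v$ has nontrivial monodromy, and these are the $a_i$.
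\end{proof}

\begin{cor}\label{cor:etale}
The map $LL$ is unramified over the polynomials with $m$ distinct nonzero roots.
\end{cor}
\begin{proof}
All these fibers have the same size, which must be the degree of $LL$. For a finite map between affine spaces of equal dimension, the multiplicities in each fiber add up to the degree. So they are all $1$ here.
\end{proof}

\section{Primitive factorizations}\label{sec:prim}

\subsection{Lifting the LL map}

Let $X\in\cL$ have dimension $k$. By \eqref{eq:roots}, for $x\in X$ we can write
\[
P_{\rho(x)}(z)=z^{m-k}Q_x(z),\qquad Q_x(z)=z^k+b_1(x)z^{k-1}+\dots+b_k(x),
\]
and $Q_x(0)\neq0$ exactly when $x\in\reg X$. Following \cite[\S5.1]{Dou}, we define the \emph{lifted map} $\hLL_X:X\to\CC^k$ by $x\mapsto Q_x$.

The coordinates of $X$ have weight $\nu$, so $b_i$ is homogeneous of degree $ih$. By \eqref{eq:roots}, $Q_x=z^k$ only for $x=0$. Hence $\hLL_X$ is finite, and B\'ezout's theorem gives
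\begin{equation}\label{eq:deg}
\deg\hLL_X=h^kk! .
\end{equation}
If $k\ge1$, finiteness forces $b_1\ne0$, so that $h$ is an integer.

\begin{lem}\label{lem:fiber}
Let $Q=\prod_{i=1}^s(z-a_i)^{n_i}$ have degree $k$, with the $a_i$ distinct and nonzero. Then $x\mapsto\op{rlbl}(\rho(x))$ is an $[N_W(X):W_X]$-to-one map from $\hLL_X^{-1}(Q)$ onto the block factorizations with $V^g\in[X]$ and $\codim V^{w_i}=n_i$.
\end{lem}
\begin{proof}
The fiber lies in $\reg X$. By Prop.~\ref{prop:label}, a point $y\in LL^{-1}(z^{m-k}Q)$ lies in $\rho(\reg X)$ if and only if its label has $V^g\in[X]$. In that case it has $[N_W(X):W_X]$ preimages in $X$. Now apply Thm.~\ref{thm:triv}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Take $Q$ generic in Lemma~\ref{lem:fiber}, and use \eqref{eq:deg}.
\end{proof}

\subsection{Local multiplicities}

For a flat $Z$, let $\mathbf h(Z)$ be the product of the Coxeter numbers of the irreducible factors of $W_Z$, each raised to the rank of its factor. This is $\det(L_Z\,|\,V/Z)$, computed in the trivial coset.

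\begin{lem}\label{lem:shuffle}
Let $u$ be an element of some coset of $W$ that fixes $x$, and suppose that each $u_\iota$ is a Coxeter element of its component. Let $X\supseteq X_x$ be the fixed space of an element of the same coset, and put $\kappa=\dim X-\dim X_x$. The number of factorizations $u=g't_1\cdots t_\kappa$ with $t_i\in\cR$ and $V^{g'}\in W_x\cdot X$ is
\[
\frac{\kappa!\,\det(L_{X_x}\,|\,X/X_x)}{[N_{W_x}(X):W_X]} .
\]
In particular, each block $w_i$ of a block factorization has $n_i!\,\mathbf h(Z_i)/|W_{Z_i}|$ factorizations into $n_i$ reflections, where $Z_i=V^{w_i}$ and $n_i=\codim Z_i$.
\end{lem}
\begin{proof}
By Prop.~\ref{prop:curves}, no $u_\iota$ fixes a nonzero vector, so $V^u=X_x$. The subspace $V^{g'}\cap\bigcap V^{t_i}$ of $V^u$ has dimension at least $\dim X-\kappa$, so it equals $V^u$. Hence all $t_i$ lie in $W_x$. If $\kappa_\iota$ of them lie in $W_\iota$, then $\kappa_\iota\ge\dim V_\iota^{g'}=\dim(X\cap V_\iota)$. Both sides add up to $\kappa$, so equality holds.

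The factorization is therefore a shuffle of primitive factorizations of the $u_\iota$, of types $[X\cap V_\iota]$, and every such shuffle occurs. Multiplying the numbers given by Thm.~\ref{A} and the multinomial coefficient gives the formula. For the last claim, use the trivial coset and $X=V$; the hypothesis holds by Thm.~\ref{thm:triv} and Prop.~\ref{prop:label}.
\end{proof}

When $\sigma=1$, the lemma shows that $\gamma$ and all factors of a block factorization have reflection length equal to the codimension of their fixed space. So our block factorizations are then the length additive ones of \cite{Dou}.

Let $\mu_X(x)$ be the multiplicity of $\hLL_X$ at $x$, that is, the number of points near $x$ in a nearby generic fiber.

\begin{prop}\label{prop:mult}
Let $x\in X$, $X'=X_x$ and $k'=\dim X'$. Let $(g,w_1,\dots,w_s)$ be the label of $\rho(x)$, and put $Z_i=V^{w_i}$ and $n_i=\codim Z_i$. Then
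\[
\mu_X(x)=(k-k')!\,\det(L_{X'}\,|\,X/X')\,\mu_{X'}(x),\qquad \mu_{X'}(x)=\prod_{i=1}^s\frac{n_i!\,\mathbf h(Z_i)}{|W_{Z_i}|}.
\]
\end{prop}
\begin{proof}
Put $y=\rho(x)$. Replacing $X$ and $x$ by a $W$-translate, we may assume that $x=v_y(0)$. Perturb $Q_x$ to a generic $Q'$, and choose loops for $Q'$ that subdivide $\beta_0,\dots,\beta_s$. Since $LL$ is finite, every $y'\in LL^{-1}(z^{m-k}Q')$ is near a point of $LL^{-1}(P_y)$. The label of that point is obtained from the label of $y'$ by multiplying the factors in each cluster. By Thm.~\ref{thm:triv}, the points $y'$ near $y$ thus correspond to the choices of
\[
g=g't_1\cdots t_{k-k'}\quad\text{with }\dim V^{g'}=k,
\]
together with a factorization of each $w_i$ into $n_i$ reflections.

For such a $y'$, the point $v_{y'}(0)\in\reg{(V^{g'})}$ is near $x$, and its $W_x$-orbit is the part of $\rho^{-1}(y')$ near $x$. This orbit meets $X$ in $[N_{W_x}(X):W_X]$ points if $V^{g'}\in W_x\cdot X$, and in none otherwise. Lemma~\ref{lem:shuffle} now gives
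\[
\mu_X(x)=(k-k')!\det(L_{X'}\,|\,X/X')\prod_i\frac{n_i!\,\mathbf h(Z_i)}{|W_{Z_i}|}.
\]
The case $X=X'$ identifies the last product with $\mu_{X'}(x)$.
\end{proof}

\section{Block factorizations with arbitrary passport}\label{sec:pass}

Fix $X,Z_1,\dots,Z_s$ as in Thm.~\ref{B}, and put $n_i=\codim Z_i$. The case $s=0$ is trivial, so let $s\ge1$. Fix points $a_i$ and paths as before, and put
\[
A=\{0,a_1,\dots,a_s\},\qquad p(z)=\prod_{a\in A}(z-a).
\]
We will represent the condition ``the factor at $a_i$ has type $[Z_i]$'' by a polynomial, and then move all $s$ conditions to the point $0$. We keep the weights used so far: $z$ has weight $1$, $y_i$ has weight $\nu d_i$, and the coordinates of $V$ have weight $\nu$. A polynomial has \emph{weight at most} $N$ if all its monomials do.

\subsection{A vector field on the base space}

For $\kappa\ge0$, the derivation $\sum_ju_j^{\kappa+1}\partial/\partial u_j$ in the roots $u_1,\dots,u_m$ is a polynomial vector field on $\CC^m$ that raises weights by $\kappa$. It is tangent to the hypersurface $\mathcal D$ of polynomials with a zero root or a multiple root. By Corol.~\ref{cor:etale}, it lifts through $LL$ away from $\mathcal D$. Over a smooth point of $\mathcal D$, the map $LL$ has the local form $(y_1,y')\mapsto(y_1^\epsilon,y')$ with $\mathcal D$ given by the first coordinate, so fields tangent to $\mathcal D$ lift there too. The lift is thus regular in codimension one, hence polynomial.

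Taking a linear combination, we obtain a polynomial vector field $\Theta$ on $Y$ that lifts $\sum_jp(u_j)\partial/\partial u_j$ and raises weights by at most $s$. If all roots of $P_y$ lie in $A$, then $\Theta$ vanishes at $y$, because its integral curve through $y$ stays in a finite fiber of $LL$. Put $D=\Theta+p(z)\,\partial/\partial z$. Then
\begin{equation}\label{eq:DP}
DP=P\cdot\sum_j\frac{p(z)-p(u_j)}{z-u_j},
\end{equation}
and the second factor is a polynomial in $(y,z)$.

Let $o$ be the order of $\sigma$ and let $\tau=z^{1/o}$, of weight $1/o$. By Prop.~\ref{prop:curves}, $F=F_y(z)$ is a polynomial in $(y,\tau)$.

\begin{lem}\label{lem:B}
For each $H\in\cA$ there is a polynomial $B_H(y,\tau,v)$ of weight at most $s$ with the following property. If $v=v(y,\tau)$ is a local solution of $\rho(v)=F$ on an open set where $zP\ne0$, then
\[
D\log\alpha_H(v)=B_H(y,\tau,v).
\]
\end{lem}
\begin{proof}
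Write $Dv=\sum_jc_jz^{\theta_j^*}\xi_j(v)$. Applying $df_i$, we see that $c=(c_j)$ is the solution of
\[
\widetilde Mc=b,\qquad b_i:=z^{-\{\theta_i\}}DF_i .
\]
The $b_i$ are polynomials in $(y,z)$, since $p(0)=0$. We claim that the $c_j$ are polynomials too. By Cramer's rule, we must show that $P$ divides $\op{adj}(\widetilde M)\,b$.

The polynomial $P$ is monic in $z$, and for generic $y$ it has distinct nonzero roots. So it is square-free, and it suffices to show that $\op{adj}(\widetilde M)\,b$ vanishes at the points $(y,z)$ where $z$ is a simple nonzero root of $P_y$. At such a point $\Delta(F)$ has a simple zero in $z$. Therefore $d\Delta\ne0$ at $F$, and $M(F)$ has rank $n-1$. The columns of $M(F)$ lie in $\ker d\Delta$, because $\Delta$ divides its derivative along each $\xi_j$. So they span $\ker d\Delta$. By \eqref{eq:P} and \eqref{eq:DP}, the vector $DF$ lies in $\ker d\Delta$. Hence $b$ lies in the image of the singular matrix $\widetilde M$, and the claim follows.

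The entry $\widetilde M_{ij}$ is homogeneous of weight $(\nu d_i-\{\theta_i\})+(\nu d_j^*+\theta_j^*)$, and $b_i$ has weight at most $\nu d_i-\{\theta_i\}+s$. So $c_j$ has weight at most $s-\nu d_j^*-\theta_j^*$. We can take
\[
B_H=\sum_jc_j\,z^{\theta_j^*}\,\frac{\alpha_H\circ\xi_j}{\alpha_H}(v).\qedhere
\]
\end{proof}

For each $i$, choose $n_i$ reflecting hyperplanes $H_1,\dots,H_{n_i}$ whose intersection is $Z_i$, and form
\[
\sum_{w\in W}\prod_{j=1}^{n_i}B_{H_j}(y,\tau,wv).
\]
This is $W$-invariant in $v$, so it is a polynomial in $y$, $\tau$ and $\rho(v)$. Substituting $F$ for $\rho(v)$ gives a polynomial $\Psi_i(y,\tau)$ of weight at most $sn_i$. Let $\tau_i$ be the value of $z^{1/o}$ at $a_i$, reached along the chosen path.

\begin{lem}\label{lem:values}
Let $x\in X$ and $y=\rho(x)$, and suppose that all roots of $Q_x$ lie in $A$.
\begin{enumerate}
\item[(i)] We have $\Psi_i(y,0)=p'(0)^{n_i}\,[N_W(Z_i):W_{Z_i}]\,\eta_{Z_i}(X_x)$.
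\item[(ii)] Suppose that $a_i$ has multiplicity at most $n_i$ in $Q_x$. Then $\Psi_i(y,\tau_i)=0$ unless the multiplicity is $n_i$ and $Z_{v_y(a_i)}\in[Z_i]$. In that case $\Psi_i(y,\tau_i)=p'(a_i)^{n_i}|N_W(Z_i)|/\mathbf h(Z_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\Theta$ vanishes at $y$, Lemma~\ref{lem:B} gives $B_H(y,\tau,wv_y)=p(z)\frac{d}{dz}\log\alpha_H(wv_y)$. As $z$ tends to $a\in A$ along the chosen path, this tends to $p'(a)\ord_a\alpha_H(wv_y)$. So the value in question is
\[
p'(a)^{n_i}\sum_{w\in W}\prod_j\ord_a\alpha_{w^{-1}H_j}(v_y).
\]
A term vanishes unless the flat $Z'=w^{-1}Z_i$ contains $v_y(a)$. Suppose that it does, and let $L$ be the operator at $v_y(a)$, for the coset $W\sigma$ if $a=0$ and for the trivial coset otherwise. The forms $\alpha_{w^{-1}H_j}$ are an $L$-eigenbasis of $(V/Z')^*$. By Prop.~\ref{prop:label} and Lemma~\ref{lem:local}, their orders are the inverses of the eigenvalues. So the term equals $1/\det(L\,|\,V/Z')$.

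Each $Z'\in[Z_i]$ arises from $|N_W(Z_i)|$ elements $w$. This proves (i), since $v_y(0)$ is conjugate to $x$. For (ii), the codimension of $Z_{v_y(a_i)}$ is the multiplicity of $a_i$, so the only possible $Z'$ is $Z_{v_y(a_i)}$ itself.
\end{proof}

\subsection{The residue computation}

For $\phi\in\CC[X]$ and $u\in\CC^k$, put $Q^u=\prod_j(z-u_j)$ and
\[
\op{Tr}\phi\,(u)=\sum_{x\in\hLL_X^{-1}(Q^u)}\mu_X(x)\,\phi(x),\qquad I(\phi)=\sum_{u\in A^k}\frac{\op{Tr}\phi\,(u)}{p'(u_1)\cdots p'(u_k)} .
\]

\begin{lem}\label{lem:EJ}
If all monomials of $\phi$ have weight less than $sk$, then $I(\phi)=0$.
\end{lem}
\begin{proof}
The ring $\CC[X]$ is graded and free over $\CC[b_1,\dots,b_k]$, where the $b_i$ are the coefficients of $Q_x$, and $\op{Tr}\phi$ is the trace of multiplication by $\phi$. So $\op{Tr}\phi$ is a polynomial in $u$ of degree less than $sk$. In each of its monomials some $u_j$ has an exponent $\kappa<s$. Since $\deg p=s+1$, we have $\sum_{a\in A}a^\kappa/p'(a)=0$ for such $\kappa$.
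\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $N$ be the number we want, and let $K=\prod_i[N_W(Z_i):W_{Z_i}]$. Consider the polynomials
\[
\phi_1(x)=\prod_i\Psi_i(\rho(x),\tau_i),\qquad\phi_0(x)=\prod_i\Psi_i(\rho(x),0).
\]
We have $\sum sn_i=sk$, and $\tau$ has positive weight. So all monomials of $\phi_1-\phi_0$ have weight less than $sk$, and $I(\phi_1)=I(\phi_0)$ by Lemma~\ref{lem:EJ}.

\emph{Evaluation of $I(\phi_1)$.} By Lemma~\ref{lem:values}(ii), a point $x$ contributes only if each $a_i$ has multiplicity at least $n_i$ in $Q_x$. This forces $Q_x=\prod(z-a_i)^{n_i}$, and then the label of $\rho(x)$ must have the given passport. By Lemma~\ref{lem:fiber} there are $[N_W(X):W_X]\,N$ such points. Each arises from $k!/\prod n_i!$ tuples $u$. By Prop.~\ref{prop:mult} its total contribution is
\[
\frac{k!}{\prod n_i!}\prod_i\left(\frac{1}{p'(a_i)^{n_i}}\cdot\frac{n_i!\,\mathbf h(Z_i)}{|W_{Z_i}|}\cdot\frac{p'(a_i)^{n_i}|N_W(Z_i)|}{\mathbf h(Z_i)}\right)=k!\,K .
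\]
Thus $I(\phi_1)=k!\,K\,[N_W(X):W_X]\,N$.

\emph{Evaluation of $I(\phi_0)$.} We group the points $x$ according to $X'=X_x$, and put $k'=\dim X'$. By Lemma~\ref{lem:values}(i), $\phi_0$ takes the value $p'(0)^kK\prod_i\eta_{Z_i}(X')$ at all these points. The relevant tuples $u$ are those with exactly $k'$ nonzero entries. For each of them, the points of $\reg{X'}$ that occur form a whole fiber of $\hLL_{X'}$. By Prop.~\ref{prop:mult} and \eqref{eq:deg}, their multiplicities $\mu_X(x)$ add up to
\[
(k-k')!\,\det(L_{X'}\,|\,X/X')\;h^{k'}k'! .
\]
Since $\sum_{i}1/p'(a_i)=-1/p'(0)$, the sum of $1/\prod_jp'(u_j)$ over these tuples is $\binom k{k'}(-1)^{k'}p'(0)^{-k}$. Therefore
\[
I(\phi_0)=k!\,K\sum_{X'}(-h)^{\dim X'}\det(L_{X'}\,|\,X/X')\prod_i\eta_{Z_i}(X').
\]
Comparing the two evaluations completes the proof.
\end{proof}

\section{Rotation of factorizations}\label{sec:rot}

We now use the \emph{standard configuration} $a_i=\ee\big(-(i-\tfrac12)/s\big)$, $1\le i\le s$, which consists of the roots of $z^s+1$. The path to $0$ follows the real axis. The path to $a_i$ follows the large circle clockwise and then goes radially inwards. These choices satisfy $\beta_0\beta_1\cdots\beta_s=\beta_\infty$. A scalar $\zeta$ acts on $Y$ by $\zeta\cdot y=(\zeta^{d_i}y_i)_i$, so that $\rho(\zeta x)=\zeta\cdot\rho(x)$.

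\begin{lem}\label{lem:rot}
For the standard configuration, the bijection of Thm.~\ref{thm:triv} carries the action of $\zeta=\ee(1/sh)$ to $\Rot$. In particular $\Rot^{sh}=1$.
\end{lem}
\begin{proof}
We have $v_{\zeta\cdot y}(z)=\zeta\,v_y(\ee(-1/s)z)$, where the right side is continued along a clockwise arc. Indeed, both sides lie over $F_{\zeta\cdot y}$ and are asymptotic to $z^\nu v_\infty$. So the monodromy of $v_{\zeta\cdot y}$ along $\beta_i$ is that of $v_y$ along $\beta_{i+1}$ for $1\le i<s$, and along $\beta_\infty^{-1}\beta_1\beta_\infty$ for $i=s$. The first factor is determined by the others.
\end{proof}

\subsection{Cyclic sieving for primitive factorizations}

The argument follows \cite{DouCSP}, with the invariants of $N_W(X)$ in place of a polynomial ring.

\begin{proof}[Proof of Theorem~\ref{C}]
The coefficients $b_1,\dots,b_k$ of $Q_x$ are invariant under $N_W(X)$, and $\CC[X]$ is free over $\CC[b_1,\dots,b_k]$. The graded direct summand $\CC[X]^{N_W(X)}$ is then free as well. If $g_1,g_2,\dots$ is a homogeneous basis of it, then $\sum_lq^{\deg g_l}=\op{Fact}(X;q)$. This proves the first claim.

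By Lemma~\ref{lem:fiber} and Thm.~\ref{A}, the fiber $S=\hLL_X^{-1}(z^k+1)$ has $\deg\hLL_X$ points, so it is reduced. Hence the $g_l$ restrict to a basis of the functions on $S/N_W(X)$. This quotient is the set of primitive factorizations of type $[X]$, and by Lemma~\ref{lem:rot}, $\Rot$ acts on it as the scalar $\zeta=\ee(1/kh)$. The number of fixed points of $\Rot^j$ is the trace of the substitution $x\mapsto\zeta^jx$ on these functions, which is $\sum_l\zeta^{j\deg g_l}$.
\end{proof}

\begin{example}
Let $W=D_5$, $\sigma=1$ and $X=\{x_1=x_2=x_3\}$. The group $N_W(X)/W_X$ is not generated by reflections. Its invariants are generated by $x_1^2$, $x_4^2+x_5^2$, $x_4^2x_5^2$ and $x_1x_4x_5$, so
\[
\op{Fact}(X;q)=(1+q^3)\,\frac{(1-q^8)(1-q^{16})(1-q^{24})}{(1-q^2)^2(1-q^4)} .
\]
\end{example}

\subsection{Symmetric factorizations with arbitrary passport}

Let $W$ be irreducible and well generated, with Coxeter element $c$ and Coxeter number $h$. Fix $s\ge1$ and a divisor $d$ of $sh$. Every power of $\Rot$ has the same fixed points as $\Rot^{sh/d}$ for some such $d$. Put $d_0=\gcd(d,h)$ and $\ell=d/d_0$. Then $\ell$ divides $s$, and we can choose integers $a,b$ with $a\ell+b\,h/d_0=1$.

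Let $V'$ be the $\ee(1/d_0)$-eigenspace of the regular element $c^{h/d_0}$, and let $W'$ be the centralizer of that element. We use the following results of Springer, Lehrer and Denef--Loeser, collected in \cite[Thm.~1.9]{Bes}.
\begin{itemize}
\item The group $W'$ acts on $V'$ as a reflection group. Its degrees and codegrees are those of $W$ that are divisible by $d_0$.
\item The restrictions of the $f_i$ with $d_0\mid d_i$ are basic invariants of $W'$, and the other $f_i$ vanish on $V'$.
\item A point of $V'$ is regular for $W'$ if and only if it is regular for $W$.
\end{itemize}
For a subspace $U\subseteq V'$, let $\overline U$ be the smallest flat of $W$ that contains it. The fixed loci in the next proof are those used by Bessis \cite[\S11]{Bes} and by Bessis and Reiner \cite{BR}.

\begin{thm}\label{thm:sym}
The element $\gamma=\ee(b/d)\,c^a|_{V'}$ satisfies $\gamma^\ell=c|_{V'}$. It is a Coxeter element of the coset $W'\gamma$, with Coxeter number $\ell h$. There is a bijection between
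\begin{itemize}
\item the block factorizations of $c$ with $s$ blocks that are fixed by $\Rot^{sh/d}$, and
\item all block factorizations of $\gamma$ with $s/\ell$ blocks.
\end{itemize}
If the latter has passport $([X];[Z_1],\dots,[Z_{s/\ell}])$, then the passport of the former consists of $[\overline X]$ followed by $\ell$ copies of the list $[\overline{Z_1}],\dots,[\overline{Z_{s/\ell}}]$. The operators $L_{X'}$ of the coset $W'\gamma$ are $\ell\sum_{t}(1-t)$, summed over the reflections $t$ of $W'$ that fix $X'$ pointwise.
\end{thm}
\begin{proof}
On $V'$ we have $\ee(b/d)^\ell=\ee(b/d_0)=c^{bh/d_0}$, so $\gamma^\ell=c$. The regular $\ee(1/h)$-eigenvector $v_\infty$ of $c$ lies in $V'$, and $\gamma$ multiplies it by $\ee(a/h+b/d)=\ee(1/\ell h)$. So Example~\ref{ex:cosets}(a) applies to $W'$, both for $\gamma$ and for $c|_{V'}$.

By Lemma~\ref{lem:rot}, the fixed factorizations correspond to the points $y\in\CC^n$ that have the standard configuration as their set of nonzero roots, and that satisfy $y_i=0$ unless $d\mid d_i$. The base space of $\gamma$ is defined by $y_i=0$ unless $d_0\mid d_i$ and $d\mid bd_i$. As $b$ is prime to $\ell$, this is the same subspace. For $y$ in it, the distinguished branches for $c$ and for $\gamma$ are related by
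\begin{equation}\label{eq:pull}
v^c_y(z)=v^\gamma_y(z^\ell),
\end{equation}
since both sides have the same image under $\rho$ and the same leading term.

Regularity means the same for $W$ and $W'$. So the nonzero roots for $c$ are the $\ell$-th roots of the nonzero roots for $\gamma$. The map $z\mapsto z^\ell$ sends the standard configuration of $s$ points to that of $s/\ell$ points. Thm.~\ref{thm:triv}, applied to $c$ and to $\gamma$, now gives the bijection.

The same map sends the path to $0$ and the first $s/\ell$ standard paths to standard paths. So $v_y^c(0)=v_y^\gamma(0)$ and $v_y^c(a_i)=v_y^\gamma(a_i^\ell)$ for $i\le s/\ell$. Moreover $v_y^c(a_{i+s/\ell})=\gamma^{-1}v_y^c(a_i)$, and $\gamma$ is a scalar times an element of $W$. The traces on $V'$ of the reflecting hyperplanes of $W$ are those of $W'$, so a point of $\reg U$, taken with respect to $W'$, has $\overline U$ as its smallest $W$-flat. The statement about passports thus follows from Prop.~\ref{prop:label}.

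Finally, $v_y^c$ is also the distinguished branch for $c|_{V'}\in W'$. By \eqref{eq:pull}, the orders of vanishing at $0$ for $c|_{V'}$ are $\ell$ times those for $\gamma$. By Lemma~\ref{lem:local}, the local Coxeter numbers of $W'\gamma$ are therefore $\ell$ times those of the trivial coset, whose operators are the Laplacians.
\end{proof}

The number of factorizations of $c$ with a given passport that are fixed by $\Rot^{sh/d}$ is therefore the sum of the formula of Thm.~\ref{B} over the passports of $\gamma$ that lie above the given one.

\begin{example}\label{ex:E8}
Let $W=E_8$, $s=2$ and $d=4$. Then $V'=V$, $\ell=2$ and $\gamma=-\sqrt{-1}\,c^8$. We count the factorizations $c=1\cdot w_1w_2$ fixed by $\Rot^{15}$. Here $X$ has dimension $4$, and $N_W(X)$ acts on it faithfully as $G_{31}$, of order $46080$. The flats $X'$ of this arrangement are listed in \cite[App.~C]{OT}. Their stabilizers in $W$ are as follows.
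\[
\begin{array}{c|ccccccccc}
W_{X'}&1&A_1^2&A_1^4&A_2^2&D_4&A_1^2A_2^2&A_3^2&D_6&E_8\\\hline
\dim X'&4&3&2&2&2&1&1&1&0\\
\text{number}&1&60&360&320&30&960&480&60&1
\end{array}
\]
Let $W_Z$ have type $D_4$. There are $3150$ such flats $Z$ in $E_8$, and $15$ of them contain a given $X'$ of type $D_6$. Thm.~\ref{B} gives
\[
\frac{192}{46080}\Big(3150-60\cdot\frac{60\cdot20^3\cdot15}{20^4}+30\cdot\frac{60^2\cdot12^2}{12^4}\Big)=5 .
\]
The same computation for all types of rank four yields:
\[
\begin{array}{c|cccccc}
\text{type of }w_1\text{ and }w_2&D_4&A_4&A_3A_1&A_2^2&A_2A_1^2&A_1^4\\\hline
\text{fixed factorizations}&5&18&45&5&15&0
\end{array}
\]
As a check, we weight the columns by the numbers $162$, $125$, $64$, $54$, $36$, $24$ of reduced reflection factorizations. The total is $6750=60^4\cdot4!/46080$, as Thm.~\ref{A} requires.
\end{example}

\begin{thebibliography}{BLM06}

\bibitem[Bes15]{Bes} D.~Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. 181 (2015), 809--904.

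\bibitem[BR11]{BR} D.~Bessis and V.~Reiner, \emph{Cyclic sieving of noncrossing partitions for complex reflection groups}, Ann. Comb. 15 (2011), 197--222.

\bibitem[BLM06]{BLM} C.~Bonnaf\'e, G.~I.~Lehrer and J.~Michel, \emph{Twisted invariant theory for reflection groups}, Nagoya Math. J. 182 (2006), 135--170.

\bibitem[Bot67]{Bott} R.~Bott, \emph{Vector fields and characteristic numbers}, Michigan Math. J. 14 (1967), 231--244.

\bibitem[CD20]{CD} G.~Chapuy and T.~Douvropoulos, \emph{Coxeter factorizations with generalized Jucys--Murphy weights and Matrix Tree theorems for reflection groups}, arXiv:2012.04519.

\bibitem[Dou18a]{Dou} T.~Douvropoulos, \emph{Lyashko--Looijenga morphisms and primitive factorizations of Coxeter elements}, arXiv:1808.10395.

\bibitem[Dou18b]{DouCSP} T.~Douvropoulos, \emph{Cyclic sieving for reduced reflection factorizations of the Coxeter element}, S\'em. Lothar. Combin. 80B (2018), Art.~86.

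\bibitem[GG12]{GG} I.~Gordon and S.~Griffeth, \emph{Catalan numbers for complex reflection groups}, Amer. J. Math. 134 (2012), 1491--1502.

\bibitem[GJ92]{GJ} I.~P.~Goulden and D.~M.~Jackson, \emph{The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group}, European J. Combin. 13 (1992), 357--365.

\bibitem[Her02]{Her} C.~Hertling, \emph{Frobenius manifolds and moduli spaces for singularities}, Cambridge University Press, 2002.

\bibitem[KM10]{KM} C.~Krattenthaler and T.~W.~M\"uller, \emph{Decomposition numbers for finite Coxeter groups and generalised non-crossing partitions}, Trans. Amer. Math. Soc. 362 (2010), 2723--2787.

\bibitem[LZ04]{LZ} S.~K.~Lando and A.~K.~Zvonkin, \emph{Graphs on surfaces and their applications}, Springer, 2004.

\bibitem[OT92]{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

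\bibitem[RSW04]{RSW} V.~Reiner, D.~Stanton and D.~White, \emph{The cyclic sieving phenomenon}, J. Combin. Theory Ser. A 108 (2004), 17--50.

\bibitem[Rip12]{Rip} V.~Ripoll, \emph{Lyashko--Looijenga morphisms and submaximal factorizations of a Coxeter element}, J. Algebraic Combin. 36 (2012), 649--673.

\bibitem[Sco77]{Sco} L.~L.~Scott, \emph{Matrices and cohomology}, Ann. of Math. 105 (1977), 473--492.

\bibitem[Spr74]{Spr} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974), 159--198.

\end{thebibliography}

\end{document}
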